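\documentclass[aps,pre,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Lee-Yang theorems for fidelity zeros in quantum XYZ and clock models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidelity zeros in a complex field have been proposed as a ground-state counterpart of Lee-Yang zeros, on the evidence of free-fermion solutions and simulations of small systems. Here we prove two general inequalities that locate these zeros from the spectrum at real fields. One gives a zero-free region, and the other forces a zero wherever the gap grows rapidly. For the XYZ model and every $\mathbb{Z}_p$ clock model, in any dimension, we show that the zeros accumulate at the boundary of the paramagnetic phase. This covers the upper Berezinskii-Kosterlitz-Thouless point of the clock chain, which was thought to be out of reach of the method. Inside the paramagnet of $N$ sites the zeros keep a distance of at least order $N^{-1/2}$. For the Ising and $\mathbb{Z}_4$ models they come within $O(1/N)$ of the real axis throughout the ordered phase, and the same holds for all even $p$ when the neutral sector is gapped. For all clock chains we prove at least $2L$ sector switches on circles of small, size-independent radius. Finally, we derive the $L^{-1/\nu}$ law for the nearest zero from ordinary finite-size scaling at real fields.
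\end{abstract}

\maketitle

\section{Introduction}

A phase transition belongs to an infinite system, and recognizing it in a finite one is an old problem. Yang and Lee showed that the free energy can become singular only where complex zeros of the partition function approach the real axis \cite{YL}. Fisher carried the idea over to complex temperature \cite{Fisher}, and the rate of approach was later related to critical exponents \cite{IPZ}. At zero temperature, exceptional points have been found to play a similar role in several models \cite{SDC}.

Gu and Sun recently built a version of this theory on the ground-state fidelity \cite{GS1}. A complex field makes the state of lowest real energy switch between symmetry sectors, and the fidelity vanishes at each switch. In Ref.~\cite{GS2}, our starting point, they found such zeros in XYZ chains and in clock chains with $p=3,4,5$. They counted $2L$ zeros on circles for a $\mathbb{Z}_3$ chain of $L=10$ sites and fitted the leading zero to $h_c+aL^{-1/\nu}$. They also concluded that the upper Berezinskii-Kosterlitz-Thouless (BKT) transition lies outside their theory, since it involves no degenerate ground states. Later work used the biorthogonal fidelity, which also detects crossings within a sector, and located its zeros in two-band models \cite{LZC} and in the Wen-plaquette model \cite{ZGSK}. All of these analytic results rely on free fermions.

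For partition-function zeros, a rigorous link to the spectral gap is known. Penrose and Lebowitz \cite{PL} and Guerra, Rosen and Simon \cite{GRS} used superharmonicity to propagate a mass gap through a zero-free region. A gap has also recently been proved for quantum Hamiltonians obeying the Lee-Yang circle theorem \cite{RT}. We borrow the superharmonicity idea and use it in the opposite direction, to produce zeros.

The question is whether fidelity zeros must signal a transition in a large interacting system, and at what rate. In this work we answer it in three steps. First, we bound the position of the zeros from both sides for an arbitrary Hamiltonian (Theorems~\ref{free} and \ref{force}). Second, we show that they accumulate at the edge of the paramagnet for all XYZ and clock models (Theorem~\ref{para}). Third, we prove a correlation inequality for the tunneling splitting of the clock model, which yields zeros throughout the ordered phase without perturbation theory (Theorem~\ref{ordered}). Theorem~\ref{chain} adds results for clock chains with arbitrary $p$. No numerical input is used.

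\section{Fidelity zeros}

We consider the Hamiltonian
\begin{equation}
H(h)=H_0-hM,\qquad h=x+iy,
\label{pencil}
\end{equation}
where $H_0$ and $M$ are Hermitian matrices. Lattice models are placed on the periodic cubic lattice of $N=L^d$ sites, with $L\ge3$. At a real field $x$, we write $E(x)$ for the ground-state energy and $\Delta(x)$ for the gap, which is zero if the ground state is degenerate. If a symmetry divides the Hilbert space into sectors $q$, then $\Delta_q(x)$ is the lowest energy in sector $q$ minus $E(x)$. We call the sector of the ground state neutral and denote the gap inside it by $\gamma(x)$.

When a single eigenvalue of $H(h)$ has the lowest real part, let $P(h)$ be its spectral projector. The fidelity is
\begin{equation}
F(h,h')=|\tr P(h)P(h')|^{1/2}.
\end{equation}
For nondegenerate ground states this is the biorthogonal fidelity of Refs.~\cite{STK,LZC}. A point $h$ is a \emph{fidelity zero} if $F(h_n,h_n')\to0$ along two sequences tending to $h$, and $\mathcal Z$ is the set of these points. It is a \emph{sector zero} if the ground states along the two sequences lie in different sectors. The ordinary overlap then vanishes as well, so sector zeros are the zeros of Refs.~\cite{GS1,GS2}.

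We first show that the ground-state energy is holomorphic in any domain free of zeros. Outside a finite set of exceptional points, the distinct eigenvalues $\lambda_k(h)$ and their projectors $P_k(h)$ are locally holomorphic \cite{Kato}. For $k\ne l$, the function $\re(\lambda_k-\lambda_l)$ cannot vanish on an open set. Otherwise $\lambda_k-\lambda_l$ would be a nonzero imaginary constant, which is impossible after continuation to the real axis.

Suppose that two branches tie for the lowest real part at a nonexceptional point. No single branch can then be lowest on a whole neighborhood, because the difference of real parts with another tied branch would be a nonnegative harmonic function with an interior zero. Thus two different branches $k,l$ are strictly lowest at points arbitrarily close by, and $P_kP_l=0$ makes the point a fidelity zero. In a domain without zeros, the lowest eigenvalue is therefore unique and holomorphic away from the exceptional points. Being bounded, it extends to a holomorphic function $E(h)$ on the whole domain.

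\subsection{Zero-free region}

Fix $x$ with $\Delta(x)>0$ and normalized ground state $\psi$. Put $A=H(x)-E(x)$, $\tilde M=M-\langle\psi|M|\psi\rangle$ and $v=\tilde M\psi$. Up to a constant, $H(x+iy)$ equals $A-iy\tilde M$. Second-order perturbation theory gives $|E''(x)|=2\langle v|A^{-1}|v\rangle$.

Let $\re\lambda=\Delta/2$, and let $B$ be the compression of $A-iy\tilde M-\lambda$ to $\psi^\perp$. Its Hermitian part is $A-\Delta/2\ge A/2$, so $B$ is invertible. For $\xi=B^{-1}v$ we have
\begin{equation}
\tfrac12\langle\xi|A|\xi\rangle\le|\langle\xi|v\rangle|
\le\langle\xi|A|\xi\rangle^{1/2}\langle v|A^{-1}|v\rangle^{1/2},
\end{equation}
and hence $|\langle v|B^{-1}|v\rangle|\le|E''|$. By the Schur complement formula, $\lambda$ is an eigenvalue of $A-iy\tilde M$ only if $\lambda=y^2\langle v|B^{-1}|v\rangle$. This is impossible when $y^2|E''|<\Delta/2$. As $|y|$ grows from zero within this range, no eigenvalue crosses the line $\re\lambda=\Delta/2$, and exactly one stays to its left. The projector $P$ is then continuous and of rank one, so $F\to1$. This proves the following.

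\begin{theorem}\label{free}
If
\begin{equation}
2y^2|E''(x)|<\Delta(x),
\label{eqfree}
\end{equation}
then $H(x+iy)$ has a unique, simple eigenvalue of lowest real part, and $x+iy\notin\mathcal Z$.
\end{theorem}

The constant is optimal: for $H=-\sigma^x-h\sigma^z$ at $x=0$ the condition is $|y|<1$, and the two levels coalesce at $y=\pm1$. For local lattice models,
\begin{equation}
|E''|\le\frac{2\langle v|A|v\rangle}{\Delta^2}
=\frac{\langle\psi|[M,[H_0,M]]|\psi\rangle}{\Delta^2}\le\frac{CN}{\Delta^2}.
\label{sumrule}
\end{equation}
A uniformly gapped interval is thus surrounded by a zero-free strip of width of order $N^{-1/2}$. The same statements hold for $H$ restricted to the neutral sector, with $\gamma$ in place of $\Delta$.

\subsection{Existence of zeros}

For real $a\le b$ and $w>0$, consider the rectangle
\begin{equation}
\mathcal R=\{h:\ a-w<\re h<b+w,\ |\im h|<w\},
\end{equation}
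and suppose that it contains no fidelity zero. Let $u(h)$ be the minimum of $\re[\lambda-E(h)]$ over the roots of $\det[\lambda-H(h)]/[\lambda-E(h)]$, or alternatively over the eigenvalues in sector $q$. In both cases $\lambda$ runs over the roots of a monic polynomial with holomorphic coefficients. Hence $u$ is continuous, and away from isolated points it is locally a minimum of harmonic functions. It is therefore superharmonic on $\mathcal R$. It is also nonnegative, and on the real axis it equals $\Delta$ or $\Delta_q$.

We compare $u(a)$ with the values of $u$ on the segment $I=[b,b+w)$. Define
\begin{equation}
\zeta=\frac{\pi(b+w-h)}{2w},\qquad s=\frac{\sinh\zeta}{\sinh(\pi/2)},\qquad r=\sqrt{s^2-1}.
\end{equation}
The map $h\mapsto r$ takes the half-strip $\re h<b+w$, $|\im h|<w$, with $I$ removed, conformally onto $\re r>0$. The two sides of $I$ go to the segment $(-i,i)$. Let $s_a,r_a$ be the images of $a$, and $r_1$ the image of $a-w$. Since $|\sinh\zeta|\ge\sinh\re\zeta$, the half-disk $|r|<r_1$ has its preimage inside $\mathcal R$. With $\delta=\pi(b-a)/2w$, we have
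\begin{equation}
1\le s_a\le\frac{e^{\delta}}{1-e^{-\pi}},\qquad r_1^2\ge e^{\pi}s_a^2-1>22s_a^2 .
\end{equation}
By reflection in the circle $|r|=r_1$, the harmonic measure of $(-i,i)$ in the half-disk, seen from $r_a$, is
\begin{equation}
\frac2\pi\left[\arctan\frac1{r_a}-\arctan\frac{r_a}{r_1^2}\right]
\ge\frac2\pi\cdot\frac{21}{22\,s_a}>\frac12e^{-\delta},
\end{equation}
where we used $\arctan(1/r_a)=\arcsin(1/s_a)\ge1/s_a$. The minimum principle now gives $u(a)\ge\frac12e^{-\delta}\inf_Iu$.

The argument also identifies sector zeros. Suppose only that Theorem~\ref{free} applies to the neutral sector throughout $\mathcal R$, and use its holomorphic lowest eigenvalue in place of $E(h)$. The function $u$ for sector $q$ is still superharmonic. If the last inequality fails, $u$ must be negative somewhere, and there the ground state has left the neutral sector. Ties are nowhere dense and $\mathcal R$ is connected, so the regions with neutral and non-neutral ground states share a boundary point in $\mathcal R$. We have obtained the following.

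\begin{theorem}\label{force}
Let $D=\Delta$ or $D=\Delta_q$. If
\begin{equation}
D(a)<\frac12\exp\left[-\frac{\pi(b-a)}{2w}\right]\min_{b\le x\le b+w}D(x),
\label{eqforce}
\end{equation}
then $\mathcal R$ contains a fidelity zero. Suppose in addition that $D=\Delta_q$, and that at all real fields in $\mathcal R$ the ground state is nondegenerate and $2w^2|E''|<\gamma$. Then $\mathcal R$ contains a sector zero.
\end{theorem}

The first assertion requires neither symmetry nor degeneracy. The factor $\pi/2$ is the natural one, since the real part of a splitting $e^{kh}$ first vanishes at $|\im h|=\pi/2k$.

\subsection{Finite-size scaling}

Near a continuous transition with exponents $\nu$ and $z$, set $x=h_c+tL^{-1/\nu}$. In this subsection we assume the usual scaling forms at real fields,
\begin{equation}
L^z\Delta(x)\to f(t),\qquad |E''(x)|=O(L^{2/\nu-z}),
\label{fss}
\end{equation}
uniformly for bounded $t$. Here $f$ is positive and continuous, and $f(t)\to\infty$ as $t\to+\infty$. The second form is the standard one when $2/\nu>d+z$, as for the $\mathbb{Z}_3$ chain ($\nu=5/6$) and the square-lattice Ising model ($\nu\approx0.63$).

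Choose $t_0>0$ with $\min_{[t_0,2t_0]}f>10f(0)$, and take $a=h_c$ and $b-a=w=t_0L^{-1/\nu}$. Since $2e^{\pi/2}<10$, Eq.~\eqref{eqforce} holds for large $L$. Conversely, for bounded $t$, Eq.~\eqref{eqfree} excludes zeros with $|y|<cL^{-1/\nu}$. The zero $h_L$ nearest to $h_c$ therefore obeys
\begin{equation}
cL^{-1/\nu}\le|\im h_L|\le|h_L-h_c|\le CL^{-1/\nu}.
\label{law}
\end{equation}
This derives the exponent fitted in Refs.~\cite{GS1,GS2} with no assumption about complex fields.

Sector zeros occur on the same scale if we also assume the usual asymptotics on the ordered side. For $t\to-\infty$ these state that the gap is a sector splitting with $\ln f\simeq-c_1|t|^{d\nu}$, and that $L^{2/\nu}\gamma/|E''|\ge c_2|t|^{2-d\nu}$ in the scaling limit. Place $a$ and $b$ at $t=-2t_0$ and $t=-t_0$, and let $w$ be a small multiple of $t_0^{1-d\nu/2}L^{-1/\nu}$. Then $2w^2|E''|<\gamma$. The exponent in Eq.~\eqref{eqforce} is of order $t_0^{d\nu/2}$, while the logarithm of the gap ratio is of order $t_0^{d\nu}$. For large fixed $t_0$, Theorem~\ref{force} gives a sector zero satisfying Eq.~\eqref{law}.

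\section{XYZ model}\label{secxyz}

The spin-$1/2$ XYZ model with a field along a principal axis is
\begin{equation}
H=-\sum_{\langle i,j\rangle}\left(J_xS_i^xS_j^x+J_yS_i^yS_j^y+J_zS_i^zS_j^z\right)-h\sum_jS_j^x ,
\label{xyz}
\end{equation}
with arbitrary real couplings. After relabeling axes it includes the XY and XXZ models of Ref.~\cite{GS2}. We first show that a half-plane is free of zeros for every $N$. To do so we adapt the exponential ansatz for weakly coupled spins \cite{KT,Yar,BDL} to complex couplings, in a form that also covers the clock model.

Consider $\eta K+\sum_\beta W_\beta$, where $\eta$ is complex and $\beta$ runs over bonds. The operator $K$ is a sum of diagonal single-site terms, each equal to zero on a state $|0\rangle$ and at least $\kappa>0$ on the other basis states. The bond terms need not be Hermitian. They satisfy $\|W_\beta\|_1\le\mathcal J$, where $\|\cdot\|_1$ is the largest absolute column sum. Up to a constant, Eq.~\eqref{xyz} has this form in the $S^x$ basis, with $\eta=h$ and $\kappa=1$.

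For a basis configuration $s$, write $j\in s$ if $s_j\neq0$, and let $|s|$ be the number of such sites. The eigenvalue of $K$ is $K_s\ge\kappa|s|$. The operators $A_s=\prod_{j\in s}|s_j\rangle\langle0|_j$ commute with each other, and $[K,A_s]=K_sA_s$. Let $\mathcal C=\sum_{s\ne0}c_sA_s$, with
\begin{equation}
\|c\|\equiv\max_j\sum_{s\ni j}|s||c_s|\le\tfrac14 .
\label{ball}
\end{equation}
In $\tilde W_\beta=e^{-\mathcal C}W_\beta e^{\mathcal C}$ only those $s$ that meet $\beta$ survive. Their coefficients have total modulus at most $1/2$, so $\|\tilde W_\beta\|_1\le e\mathcal J$. Since $e^{-\mathcal C}Ke^{\mathcal C}=K+\sum_sK_sc_sA_s$, the vector $e^{\mathcal C}|0\rangle$ is an eigenvector precisely when
\begin{equation}
c_s=\Phi_s(c)\equiv-\frac1{\eta K_s}\sum_\beta\langle s|\tilde W_\beta|0\rangle\qquad(s\ne0).
\end{equation}

We estimate $\sum_\beta\sum_{s\ni j}|\langle s|\tilde W_\beta|0\rangle|$ for a fixed site $j$. The bonds containing $j$ contribute at most $2de\mathcal J$. For any other bond, a contributing term of the two exponential series must contain a factor $A_{s'}$ with $j\in s'$. Such a bond contributes at most $2e\mathcal J\sum|c_{s'}|$, summed over those $s'\ni j$ that meet $\beta$. Each $s'$ meets at most $2d|s'|$ bonds, so these bonds together contribute at most $de\mathcal J$. Therefore $\|\Phi(c)\|\le3de\mathcal J/(\kappa|\eta|)$. If
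\begin{equation}
\kappa\re\eta\ge12de\mathcal J,
\label{weak}
\end{equation}
then $\Phi$ maps the ball \eqref{ball} into itself and has a fixed point by Brouwer's theorem.

Let $\mathcal E$ be the corresponding eigenvalue and $\tilde H$ the transformed Hamiltonian. Then
\begin{equation}
(\tilde H-\mathcal E)|s\rangle=[\tilde H,A_s]|0\rangle
=\eta K_s|s\rangle+\sum_{\beta\text{ meets }s}[\tilde W_\beta,A_s]|0\rangle .
\end{equation}
We apply Gershgorin's theorem to the columns of the block $s\neq0$. Every remaining eigenvalue satisfies $|\lambda-\mathcal E-\eta K_s|\le4de\mathcal J|s|$ for some $s\ne0$, and so
\begin{equation}
\re(\lambda-\mathcal E)\ge\tfrac23\kappa\re\eta .
\label{weakgap}
\end{equation}
Thus there are no zeros for $\re h\ge h_*\equiv12de\mathcal J/\kappa$.

We now follow the gap down from large fields. The boundary of the paramagnetic phase is
\begin{equation}
h_+=\inf\Big\{a:\ \liminf_{L\to\infty}\ \inf_{x\ge a}\Delta(x)>0\Big\}.
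\end{equation}
Equation~\eqref{weakgap} gives $h_+\le h_*$. Also $h_+\ge0$, because at $h=0$ and odd $N$ the ground state has Kramers degeneracy.

Fix $\epsilon>0$. For large $L$ the gap is bounded below on $x\ge h_++\epsilon$. By the definition of $h_+$, there is a sequence of sizes with fields $a_L\in[h_+-\epsilon,h_++\epsilon]$ such that $\Delta(a_L)\to0$. Theorem~\ref{force}, with $a=a_L$, $b=h_++\epsilon$ and $w=\epsilon$, then places a zero within $3\epsilon$ of $h_+$. Above $h_+$ we use Eqs.~\eqref{eqfree} and \eqref{sumrule}.

The same proof applies to the clock model \eqref{clock} below. It has the required form in the eigenbasis of the $U_j$, with $\kappa=2-2\cos(2\pi/p)$, and it is degenerate at $h=0$.

\begin{theorem}\label{para}
For the XYZ model and for every $\mathbb{Z}_p$ clock model, in any dimension:

(i) $\liminf_{L\to\infty}\dist(h_+,\mathcal Z)=0$;

(ii) for each $x>h_+$ there is $c>0$ such that $\dist(x,\mathcal Z)\ge cN^{-1/2}$ for all large $L$;

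(iii) the half-plane $\re h\ge h_*$ contains no zero for any $L$.
\end{theorem}

By (iii), on a circle $|h|=g>h_*$ the arc $|\arg h|\le\arccos(h_*/g)$ stays empty in the thermodynamic limit. This establishes the opening that defines the fidelity edges of Ref.~\cite{GS2}.

\section{Clock model}

The $\mathbb{Z}_p$ clock model is
\begin{equation}
H=-J\sum_{\langle i,j\rangle}\left(V_i^\dagger V_j+V_j^\dagger V_i\right)-h\sum_jT_j,\qquad T_j=U_j+U_j^\dagger,
\label{clock}
\end{equation}
with $J>0$. In the angle basis, $V_j=e^{i\theta_j}$ with $\theta_j$ a multiple of $\alpha=2\pi/p$, and $U_j$ shifts $\theta_j$ by $\alpha$. Sector $q$ is defined by $\prod_jU_j=e^{iq\alpha}$. The reflection $\theta\to-\theta$ exchanges sectors $q$ and $-q$. The case $p=2$ is the transverse-field Ising model.

For $x>0$, the Perron-Frobenius theorem in the angle basis gives a unique positive ground state $\psi$, which has $q=0$. In the eigenbasis of the $U_j$, the same theorem gives each sector a unique lowest state with positive amplitudes. These states are translation invariant. Since $V_j$ is a permutation matrix in that basis, $\cos(q\theta_j)\psi$ overlaps the lowest states of sectors $\pm q$. We write $\tilde T_j=T_j-\langle\psi|T_j|\psi\rangle$, so that $\tilde M=\sum_j\tilde T_j$.

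\subsection{Growth of the splitting}

To apply Theorem~\ref{force}, we must show that the splitting grows exponentially in $N$ as the field increases. We use Ginibre's duplication method \cite{Ginibre} in operator form.

Take two copies of the system, with primes marking the second. Let $u_j,v_j$ be multiples of $\alpha/2$ modulo $2\pi$. To a real function $\Psi(\theta,\theta')$ we associate the matrix
\begin{equation}
\hat\Psi(u,v)=\Psi(u-v,u+v),
\end{equation}
which is set to zero unless every $u_j-v_j$ is a multiple of $\alpha$. Each pair $(\theta,\theta')$ occurs $2^N$ times, so $\langle\Psi_1|\Psi_2\rangle=2^{-N}\tr\hat\Psi_1^{\sf T}\hat\Psi_2$. Let $\mathcal K$ be the closed convex cone of those $\Psi$ for which $\hat\Psi$ is symmetric and positive semidefinite. It contains the constant function, and any two of its elements have a nonnegative inner product.

For an integer vector $n$, and with $S_j$ the shift by $\alpha/2$,
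\begin{align}
\cos(n\cdot\theta)+\cos(n\cdot\theta')&=2\cos(n\cdot u)\cos(n\cdot v),\nonumber\\
\cos(n\cdot\theta)-\cos(n\cdot\theta')&=2\sin(n\cdot u)\sin(n\cdot v),\label{ginibre}\\
T_j'\pm T_j&=(S_j\pm S_j^{-1})\otimes(S_j\pm S_j^{-1}).\nonumber
\end{align}
Each of these operators acts as $\hat\Psi\mapsto X\hat\Psi X^{\sf T}$ with $X$ real, and so preserves $\mathcal K$. Hence $-(H+H')$ and $e^{-t(H+H')}$ preserve $\mathcal K$. Evolving the constant function and letting $t\to\infty$ shows that $\psi\otimes\psi\in\mathcal K$.

Call a real vector $\phi$ \emph{admissible} if both $\Psi_\pm=\phi\otimes\psi\pm\psi\otimes\phi$ lie in $\mathcal K$. Admissible vectors form a closed convex cone that contains $\psi$ and is preserved by $e^{-t(H-E)}$. The cone is also preserved by $Y=\cos(n\cdot\theta)$, because replacing $\phi$ by $Y\phi$ turns $\Psi_\pm$ into $\frac12[(Y+Y')\Psi_\pm+(Y-Y')\Psi_\mp]$. With $\Gamma_j=T_j'-T_j$, every admissible $\phi$ satisfies
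\begin{align}
0&\le\langle\Psi_+|\Gamma_j|\Psi_-\rangle=-2\langle\phi|\tilde T_j|\phi\rangle,\label{g1}\\
0&\le\langle\psi\otimes\psi|\Gamma_j|\Psi_-\rangle=-2\langle\psi|\tilde T_j|\phi\rangle,\label{g2}\\
0&\le\langle\Psi_+|Y-Y'|\Psi_-\rangle=2\langle\phi|Y|\phi\rangle-2\|\phi\|^2\langle\psi|Y|\psi\rangle.\label{g3}
\end{align}
The normalized limit of $e^{-t(H-E)}\cos(q\theta_j)\psi$ is an admissible eigenvector with excitation energy $\Delta_q$. Moreover, $\partial_x\psi=\int_0^\infty e^{-t(H-E)}\tilde M\psi\,dt$. Equation~\eqref{g1} with the Hellmann-Feynman theorem, and Eq.~\eqref{g2}, therefore give
\begin{equation}
\Delta_q'(x)\ge0,\qquad\langle\partial_x\psi|\phi\rangle\le0\quad\text{for admissible }\phi .
\label{mono}
\end{equation}

For even $p$ we can make Eq.~\eqref{g1} quantitative. Let $\sigma_j=V_j^{p/2}=\cos(p\theta_j/2)=\pm1$ and $\tau_j=\sigma_j\sigma_j'$. On the support of $\hat\Psi$ we have $\tau_j=\cos pu_j=\cos pv_j$. The projectors $(1\pm\tau_j)/2$ therefore select principal submatrices and preserve $\mathcal K$. Consequently,
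\begin{equation}
\langle\Psi_+|\Gamma_j|\Psi_-\rangle\ge\langle\Psi_+|\tau_j\Gamma_j|\Psi_-\rangle
=\frac1{2x}\langle\Psi_+|[\tau_j,H-H']|\Psi_-\rangle .
\end{equation}
The equality holds because $\tau_j$ anticommutes with the term $x\Gamma_j$ of $H-H'$ and commutes with all other terms. Put $\xi=(H-E)\phi$, so that $(H-H')\Psi_\mp=\xi\otimes\psi\pm\psi\otimes\xi$. Since $\langle\psi|\sigma_j|\psi\rangle=0$, the matrix element of the commutator is $4\langle\psi|\sigma_j|\phi\rangle\langle\psi|\sigma_j|\xi\rangle$. We arrive at
\begin{equation}
-x\langle\phi|\tilde T_j|\phi\rangle\ge\langle\psi|\sigma_j|\phi\rangle\,\langle\psi|\sigma_j(H-E)|\phi\rangle .
\label{key}
\end{equation}

We use Eq.~\eqref{key} for two choices of $\phi$. The first is the normalized lowest state $\phi_0$ of sector $p/2$. Its matrix element $m=\langle\psi|\sigma_j|\phi_0\rangle$ is positive and independent of $j$. Summing over $j$ gives
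\begin{equation}
x\,\partial_x\ln\Delta_{p/2}\ge Nm^2 .
\label{LP}
\end{equation}
This is a finite-volume quantum analog of the Lebowitz-Pfister inequality for the surface tension of the classical Ising model \cite{LP}.

For the second choice, let $O=N^{-1}\sum_j\sigma_j$ and define
\begin{equation}
\mu^2=\langle\psi|O^2|\psi\rangle,\qquad\chi=\langle\psi|O(H-E)^{-1}O|\psi\rangle .
\end{equation}
Since $O^2\psi$ is admissible, Eq.~\eqref{mono} shows that $\mu^2$ is nonincreasing in $x$. The vector $\phi=\int_0^\infty e^{-t(H-E)}O\psi\,dt$ is admissible, and for it the right-hand side of Eq.~\eqref{key} equals $\chi\mu^2$. Differentiation gives $\chi'=2\langle\partial_x\psi|O\phi\rangle+\langle\phi|\tilde M|\phi\rangle$, where the first term is nonpositive by Eq.~\eqref{mono}. Hence
\begin{equation}
-x\,\partial_x\ln\chi\ge N\mu^2 .
\label{chi}
\end{equation}

\subsection{Ordered phase}

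Let $p$ be even, and put $\mathcal G_k=\langle\psi|\cos k(\theta_i-\theta_j)|\psi\rangle$. We say that the model is ordered at $x_1$ if $N^{-2}\sum_{i,j}\mathcal G_1$ stays bounded away from zero as $L\to\infty$. This implies
\begin{equation}
\mu_0^2\equiv\liminf_{L\to\infty}\mu^2(x_1)>0,
\end{equation}
by a Cauchy-Schwarz argument that Regev and Stephens-Davidowitz used for lattice Gaussians \cite{RSD}. Let $\rho$ be the matrix of $\psi\otimes\psi$. The form $Q(X,Y)=2^{-N}\tr\rho X\rho Y^\dagger$ is positive semidefinite. For the diagonal matrices $X_k=e^{ik(u_i-u_j)}$, it gives $Q(X_k,X_k)=\mathcal G_k$ and $Q(X_{k+1},X_{k-1})=\mathcal G_k\mathcal G_1$. Thus $\mathcal G_k\ge0$ and $\mathcal G_k^2\mathcal G_1^2\le\mathcal G_{k+1}\mathcal G_{k-1}\le\mathcal G_{k+1}$. By iteration, $\mathcal G_{p/2}$ is at least a fixed power of $\mathcal G_1$. Averaging over $i,j$ with Jensen's inequality proves the claim.

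We now bound the ratio of splittings at fields $0<a<b\le x_1$ in two situations.

First let $p=2$. Simon's inequality \cite{Simon} states that, in a classical zero-field Ising pair ferromagnet, $\langle\sigma_i\sigma_k\rangle\le\sum_{j\in B}\langle\sigma_i\sigma_j\rangle\langle\sigma_j\sigma_k\rangle$ whenever the set $B$ separates $i$ from $k$. We apply it to the Trotter representation with free ends in imaginary time, taking $B$ to be a time slice. In the limit of continuous and infinite time, the function $G_{ij}(t)=\langle\psi|\sigma_ie^{-t(H-E)}\sigma_j|\psi\rangle$ obeys $G_{ik}(2t)\le\sum_jG_{ij}(t)G_{jk}(t)$. Since $e^{t\Delta_1}G_{ij}(t)\to m^2$ as $t\to\infty$, it follows that $Nm^2\ge1$. The spectral decomposition gives $m^2/\Delta_1\le\chi\le1/\Delta_1$. Integrating Eq.~\eqref{chi}, we find
\begin{equation}
\frac{\Delta_1(b)}{\Delta_1(a)}\ge\frac{\chi(a)}{N\chi(b)}\ge\frac1N\left(\frac ba\right)^{N\mu^2(x_1)} .
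\label{ratio1}
\end{equation}

Next let $p$ be any even number, and suppose that $\gamma$ is bounded below on $[a,b]$ uniformly in $L$. We use the variational argument of Horsch and von der Linden \cite{HL}. The double commutator $[O,[H,O]]=4xN^{-2}\sum_jT_j$ has norm at most $8x/N$. The trial state $O\psi$ therefore gives $\Delta_{p/2}\le4x/(N\mu^2)$. The neutral vector $O\phi_0$ has component $m$ along $\psi$, and Eq.~\eqref{g3} with $Y=\sigma_i\sigma_j$ gives $\|O\phi_0\|^2\ge\mu^2$. Thus
\begin{equation}
\gamma(\mu^2-m^2)\le\langle O\phi_0|H-E|O\phi_0\rangle\le\Delta_{p/2}+\frac{4x}N=O(1/N).
\end{equation}
Equation~\eqref{LP} now yields
\begin{equation}
\frac{\Delta_{p/2}(b)}{\Delta_{p/2}(a)}\ge\left(\frac ba\right)^{N\mu^2(x_1)-O(1)} .
\label{ratio2}
\end{equation}

Fix $0<x<x_1$ and $\epsilon>0$. Put $\ell_N=\ln N$ in the first situation and $\ell_N=1$ in the second, and choose
\begin{equation}
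a=x,\qquad b=x+\frac{\Lambda\ell_N}N,\qquad w=\frac{(1+\epsilon)\pi x}{2\mu_0^2N}.
\end{equation}
By Eq.~\eqref{ratio1} or \eqref{ratio2}, the logarithm of the ratio of splittings is at least $[\Lambda\mu_0^2/x-1-o(1)]\ell_N$. On the other hand, $\pi(b-a)/2w=\Lambda\mu_0^2\ell_N/[(1+\epsilon)x]$. The minimum in Eq.~\eqref{eqforce} is attained at $b$, by Eq.~\eqref{mono}. For a sufficiently large constant $\Lambda$, Eq.~\eqref{eqforce} therefore holds for all large $L$. In the second situation, Eq.~\eqref{sumrule} in the neutral sector also gives $2w^2|E''|=O(1/N)<\gamma$, so we obtain a sector zero.

Finally, the $\mathbb{Z}_4$ model consists of two independent Ising models, $H_4=\frac12(H_2\otimes1+1\otimes H_2)$ \cite{Suzuki}. Its fidelity is the square of the Ising fidelity, so the zeros coincide. Its $\mu^2$ is at most that of the Ising model, because $V_j^2$ is, up to a sign, the product of the two Ising spins. This completes the proof of our main result for the ordered phase.

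\begin{theorem}\label{ordered}
Let $p$ be even and $d\ge1$. Let the clock model be ordered at $x_1$, and let $0<x<x_1$. Assume either that (a) $p=2$ or $4$, or that (b) the neutral gap is bounded below near $x$, uniformly in $L$. Then, for every $\epsilon>0$ and all large $L$, there is a fidelity zero with
\begin{equation}
|\im h|\le(1+\epsilon)\frac{\pi x}{2\mu_0^2N},\qquad|\re h-x|=O\!\left(\frac{\ln N}N\right).
\label{main}
\end{equation}
In case (b) it is a sector zero, and the factor $\ln N$ can be dropped.
\end{theorem}

For the Ising chain, the first line of zeros lies asymptotically at $\arg h=\pi/2L$ \cite{ZGSK}. The power of $N$ in the first bound is thus optimal, and the constant becomes exact as $\mu_0\to1$. Together, Theorems~\ref{para} and \ref{ordered} give a sharp test for the Ising model in every dimension. The quantity $\sqrt N\dist(x,\mathcal Z)$ tends to zero inside the ordered phase and stays bounded away from zero inside the paramagnet.

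\subsection{Clock chain}

We now set $d=1$ and allow any $p\ge2$. A wave function in sector $q$ is a phase $e^{\pm iq\theta_1}$ times a function of the bond variables $n_j=(\theta_{j+1}-\theta_j)/\alpha$, which satisfy $\sum_jn_j\equiv0\pmod p$. In these variables the coupling is the single-site term $-2J\cos\alpha n_j$. The field $T_j$ shifts $n_{j-1}$ and $n_j$ in opposite directions, with an additional phase when $j=1$.

If we drop the constraint, this Hamiltonian has the form treated in Sec.~\ref{secxyz}, with $\eta=J$, $\kappa=2-2\cos\alpha$ and $\mathcal J=2|h|$. Condition \eqref{weak} holds in the disk
\begin{equation}
|h|<g_0\equiv\frac{\kappa J}{24e}.
\end{equation}
By continuity from $h=0$, the simple lowest eigenvalue belongs to the block that obeys the constraint. Each sector thus has a simple, holomorphic lowest eigenvalue $E_q(h)$ in a disk that does not shrink with $L$.

For $k\not\equiv0\pmod p$, the operator $(\prod_jU_j)^k$ changes every angle. A term in $\tr[(\prod_jU_j)^kH^n]$ therefore needs a factor of the field on every site, and the trace is $O(h^L)$. It follows that the traces of $H^n$ over different sectors agree up to $O(h^L)$. By Newton's identities so do the characteristic polynomials, and hence the roots continuing their common simple root at $h=0$. Thus $E_q-E_0=O(h^L)$.

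On a circle $h=ge^{i\vartheta}$, the function $\re(E_q-E_0)$ consequently has no Fourier mode of order below $L$. For $q\neq0$ it is positive at $\vartheta=0$. We finish with the classical Sturm-Hurwitz argument. Suppose that the function changed sign only at $2n<2L$ angles $\vartheta_k$. Its product with $\prod_k\sin[(\vartheta-\vartheta_k)/2]$ would then have a fixed sign. But that factor is a trigonometric polynomial of degree $n<L$, so the product integrates to zero, a contradiction.

We can also locate the end of the ordered phase. Let $h_-$ be the supremum of the fields at which $\limsup_LL^{-1}\ln\Delta_1<0$. The Schwarz lemma gives $\Delta_1(x)\le CL(x/g_0)^L$ for $0<x<g_0$, and $\Delta_1\ge\Delta$, so $g_0\le h_-\le h_+$. Take any $0<a<h_-<b$. By Eq.~\eqref{mono} there is $c>0$ with $\Delta_1(a)\le e^{-cL}$ for large $L$, while $\Delta_1(b)\ge e^{-cL/2}$ for infinitely many $L$. For these sizes, Eq.~\eqref{eqforce} holds with $w=2\pi(b-a)/(cL)$.

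\begin{theorem}\label{chain}
Consider the clock chain with any $p\ge2$.

(i) For every $L\ge3$, $q\ne0$ and $0<g<g_0$, the function $\re(E_q-E_0)$ changes sign at least $2L$ times on the circle $|h|=g$.

(ii) Every neighborhood of $h_-$ contains, for infinitely many $L$, a fidelity zero with $|\im h|=O(1/L)$.
\end{theorem}

Each sign change in (i) is a sector zero of the Hamiltonian projected onto sectors $0$ and $q$, as in Ref.~\cite{GS2}. For $p=2$ and $3$ it is also a sector zero of the full Hamiltonian.

In the accepted phase diagram for $p\ge5$ \cite{SVCO}, the fields $h_-$ and $h_+$ are the two BKT points. Theorems~\ref{chain} and \ref{para} then show that fidelity zeros accumulate at both. At the upper point the opening of the gap is enough to produce them, although no ground states are degenerate.

A rate follows if we assume the BKT forms $\Delta(h_+)=O(1/L)$ and $\Delta(x)\ge c\exp(-B/\sqrt{x-h_+})$ just above $h_+$. Take $a=h_+$, $b=a+(2B/\ln L)^2$ and $w=4(b-a)/\ln L$. The right-hand side of Eq.~\eqref{eqforce} is at least $\frac c2L^{-1/2-\pi/8}$, which is much larger than $1/L$. Hence there is a zero with
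\begin{equation}
|\re h-h_+|=O(\ln^{-2}L),\qquad|\im h|=O(\ln^{-3}L).
\label{bkt}
\end{equation}
The same powers are known from scaling arguments for the Fisher zeros of the classical XY model \cite{Den}.

\section{Conclusion}

We have shown that the gap at real fields controls where fidelity zeros can lie and where they must lie. The zeros accumulate at the edge of the paramagnet in all XYZ and clock models, and at both ends of the critical phase of the clock chain. For the Ising and $\mathbb{Z}_4$ models they approach the whole ordered interval in every dimension, at a distance bounded in terms of the order parameter. These results replace extrapolation from small systems with statements valid at arbitrarily large sizes.

Some limits should be kept in mind. Equations~\eqref{law} and \eqref{bkt} rest on the stated scaling forms of the Hermitian model, and case (b) of Theorem~\ref{ordered} assumes a neutral gap. Where no such gap is available, including at the upper BKT point, we prove zeros of the biorthogonal fidelity without deciding whether the sector changes. It remains open whether the count in Theorem~\ref{chain} is exactly $2L$, and whether Theorem~\ref{ordered} extends to odd $p$ and to general XYZ couplings.

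\end{document}
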